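\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\Ab}{\mathbf A}
\newcommand{\n}{\mathrm n}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\So}{S}

\begin{document}
\title{Prolonging smooth modules over nef Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
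\maketitle
\tableofcontents

\section{Introduction}
Consider a Lie algebroid $\g$ on an algebraic or complex analytic space $Y$ in characteristic $0$, a sub-algebroid $\h\subset\g$, and a coherent $\g$-module $M$. Following R.~K\"allstr\"om \cite{Kal}, call $M$ smooth along $\h$ at $y$ when the $\g_y$-module $M_y$ is generated by an $\h_y$-stable $\Oc_y$-submodule of finite type. If $\g=T_Y$ and $\h$ consists of the vector fields tangent to a divisor, this is the condition of regular singularities. Our subject is the prolongation of smoothness over fibres of a proper morphism $\pi:Y\to X$.

Let $S\subset X$ be a subspace and let $M$ be smooth outside $\pi^{-1}(S)$. The first main result of \cite{Kal}, Theorem 5.2.1 there, concludes that $M$ is smooth everywhere under five hypotheses:
\begin{enumerate}
\item[(i)] $\dim\pi(V)\ge\dim S+2$ for each component $V$ of $\supp M$ meeting $\pi^{-1}(S)$;
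\item[(ii)] these components are disjoint over $S$, and the part of $M$ supported on each of them is pure;
\item[(iii)] locally in $X$, a coherent $\Oc_Y$-submodule generates $M$;
\item[(iv)] $\pi^*\pi_*M\to M$ is surjective over $S$;
\item[(v)] $\pi^*\pi_*\h\to\h$ is surjective over $S$.
\end{enumerate}
We remove (ii), (iii) and (iv), and replace (i) and (v) by sharp conditions. The result \textup{(Cor.~\ref{cor:S})} reads:

\medskip\noindent
{\it If $\h$ is nef on the fibres over $S$, and $S\cap\pi(V)$ has codimension $\ge2$ in $\pi(V)$ for every associated subspace $V$ of $M$, embedded or not, then $M$ is smooth.}
\medskip

The spaces may be singular and non-reduced, $\g$ and $\h$ need not be locally free, and $\pi$ need not be projective or K\"ahler. The proof in \cite{Kal} uses coherence of direct images, and so depends on having enough sections. We attach to $M$ a divisor of slopes and show that it is too positive to be exceptional. The method draws on two bodies of earlier work.

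{\it Integrable connections}\/: P.~Deligne proved that regularity passes to the exceptional divisors of a modification \cite[II.4]{Del}. Y.~Andr\'e gave an algebraic proof \cite{And1}, and our plan is modelled on it. He reduces to a surface, takes the leading coefficient of the connection along each exceptional curve, and uses that the intersection matrix is negative definite. Quantitative forms are Andr\'e's semicontinuity theorem \cite{And2} and K.~Kedlaya's theorem that the irregularity b-divisor is nef \cite[Th.~3.2.1]{Ked}; see also \cite{HT}. These results concern $\g=T_Y$ and modules of finite rank. Andr\'e controls the leading coefficient at crossing points by formal decompositions due to C.~Sabbah. We use reflexive hulls instead, as in \cite[Cor.~5.2.2]{Kal}, and this works for every Lie algebroid.

{\it Negativity}\/: Very exceptional divisors, and the negativity lemma for them, are due to V.~Shokurov; see \cite[\S3]{Bir}, and \cite{Wan} for bimeromorphic analytic morphisms. Since a compact analytic space may contain no curves, we define nefness by a property of nef bundles found in \cite[Prop.~1.16]{DPS}: non-zero sections of the dual have no zeros.

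\medskip
We now go through the paper section by section.

Section~\ref{sec:smooth}: The problem is reduced to pure modules with irreducible support, and nef sheaves are introduced. On complete varieties our notion is the usual one.

Section~\ref{sec:slopes}: Theorem~\ref{thm:slope} constructs an effective $\Qb$-divisor $R$ on a resolution of $\supp M$ whose image is the non-smooth locus. On each component of $R$ there is a non-zero homomorphism from a symmetric power of $\h$ to some $\Oc(mR)$. These data do not depend on local generators of $M$, which is why (iii) is not needed.

Section~\ref{sec:prolong}: The main result is Theorem~\ref{thm:main}, where $\pi^{-1}(S)$ is replaced by any very exceptional subspace. If $\h$ is ample and the fibres of $V\to\pi(V)$ have positive dimension, codimension $1$ suffices. Proposition~\ref{prop:sharp} shows that the hypotheses are sharp in the following sense. Among subspaces that do not dominate $\pi(V)$, only the very exceptional ones have the prolongation property for all nef $\h$. Further, any sheaf which is not nef on an algebraic fibre gives a counter-example after taking a product with $\Ab^2$. We do not claim the latter for non-algebraic fibres. For subspaces that dominate $\pi(V)$ we obtain a sufficient condition only, in the projective case (Th.~\ref{thm:horizontal}).

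Section~\ref{sec:regular}: The slopes on a very exceptional divisor are bounded by the slopes outside it (Th.~\ref{thm:max}). Here an Euler vector may take the place of nefness, so the same argument also gives the theorem of Deligne and Andr\'e.

\section{Smooth modules}\label{sec:smooth}
\subsection{Definitions}
We work in two categories at once. One consists of varieties, that is, separated schemes locally of finite type over an algebraically closed field $k$ of characteristic $0$; the other consists of complex analytic spaces. An object of either is a {\it space}, and a non-singular space is a {\it manifold}. Points and subspaces are closed, and irreducible spaces are taken reduced. For varieties, compact means complete. An open set is {\it bounded}\/ if it is relatively compact (analytic case) or quasi-compact (algebraic case). The normalization of $V$ is $V^\n$.

A Lie algebroid $\g$ on $Y$ is a coherent $\Oc_Y$-module with a Lie bracket and an $\Oc_Y$-linear Lie homomorphism $\alpha:\g\to T_Y$ satisfying Leibniz' rule. We write $\delta(f)$ for $\alpha(\delta)(f)$. A coherent sheaf with zero bracket and $\alpha=0$ is a {\it commutative}\/ algebroid. A $\g$-module is a module over the enveloping ring $\Dc(\g)$. If $\delta_1,\dots,\delta_s$ generate $\g$ over $\Oc_Y$, the part $\Dc^n(\g)$ of order $\le n$ is spanned by the monomials $\delta_1^{n_1}\cdots\delta_s^{n_s}$ with $\sum n_i\le n$.

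The ring $\Dc(\g)$ is noetherian \cite[Th.~2.3.2]{Kal}, and we use two standard consequences. A $\g$-module is coherent exactly when, locally, it is finitely generated and is an increasing union of coherent $\Oc_Y$-submodules. A submodule of a coherent module is coherent as soon as it has the second of these properties.

Fix a sub-algebroid $\h\subset\g$. Smooth always means smooth along $\h$, and $\Sigma(M)$ is the set of points where a coherent $\g$-module $M$ is not smooth. We call $M$ smooth if $\Sigma(M)=\emptyset$. A subspace is {\it invariant}\/ if $\h$ preserves its ideal.

The sections of $M$ with support of dimension $\le d$ form a coherent $\g$-submodule $M_{\le d}$. One calls $M$ {\it pure}\/ if $M=M_{\le d}$ and $M_{\le d-1}=0$ for some $d$. The {\it associated subspaces}\/ of $M$ are the irreducible components of the supports of the pure modules $M_{\le d}/M_{\le d-1}$.

\subsection{Elementary properties}
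\begin{lemma}\label{lem:basic}
Let $M$ be a coherent $\g$-module.
\begin{enumerate}
\item $M$ is smooth at $y$ if and only if every finitely generated $\h_y$-submodule of $M_y$ is of finite type over $\Oc_y$. This property passes to coherent subquotients and to extensions.
\item Let a coherent $\Oc_Y$-submodule $M^0$ generate $M$, and put $M^n=\Dc^n(\h)M^0$. Locally on $Y$ one has $\Sigma(M)=\supp(\Dc(\h)M^0/M^n)$ for $n\gg0$, and this is a subspace.
\item For each associated subspace $V$ there is a coherent subquotient $M_V$ of $M$, pure with support $V$, such that $\Sigma(M)=\bigcup_V\Sigma(M_V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): See \cite[Lem.~4.1.3, Prop.~4.1.4]{Kal}.

(2): If $M^{n+1}_y=M^n_y$, then $M^n_y=\Dc(\h_y)M^0_y$. Hence the subspaces $\supp(M^{n+1}/M^n)$ decrease, and so are locally stationary. By (1) their intersection is $\Sigma(M)$.

(3): By (1) we may take $M$ pure. Let $M_V$ be its quotient by the sections supported in the union of the components of $\supp M$ other than $V$. This module is pure with support $V$, and $M_y\to\bigoplus_{V\ni y}(M_V)_y$ is injective by purity. Now use (1).
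\end{proof}

Suppose that $M$ is pure with irreducible support $V\neq\Sigma(M)$, and let $I$ be the ideal of $V$. On an open set where $M^0$ exists as in (2), put
\[
M'=\Dc(\h)M^0,\qquad M'[j]=\{m\in M':I^jm=0\},\qquad G=\bigoplus_{j\ge1}M'[j]/M'[j-1].
\]
We call $G$ a {\it local model}\/ of $M$.

\begin{lemma}\label{lem:model}
The subspace $V$ is invariant, and $G$ is a coherent $\h$-module which is torsion free over $\Oc_V$. The stalk $G_y$ is of finite type over $\Oc_y$ if and only if $y\notin\Sigma(M)$.
\end{lemma}
\begin{proof}
Outside $\Sigma(M)$ the $\h$-module $M'$ is $\Oc_Y$-coherent with support $V$. There $\h$ preserves its annihilator and hence, in characteristic $0$, the radical $I$ of the annihilator. As $V\setminus\Sigma(M)$ is dense in $V$, we get $\h(I)\subset I$ everywhere.

The $M'[j]$ are therefore coherent $\h$-submodules. Locally $M^0\subset M'[j]$, and so $M'=M'[j]$, for large $j$. Generators of $I^{j-1}$ embed $M'[j]/M'[j-1]$ in a sum of copies of the pure module $M$, so it is torsion free over $\Oc_V$. Finally, $G_y$ is of finite type exactly when $M'_y$ is.
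\end{proof}

Local models depend on $M^0$. Even their ranks vary, so one cannot expect them to glue.

\subsection{Nef sheaves}
A {\it form}\/ on a coherent sheaf $\Fc$, with values in an invertible sheaf $L$, is a homomorphism $\So^d\Fc\to L$, where $d\ge1$. Its {\it zero locus}\/ is the set where it is not surjective. In characteristic $0$ a form $\tau$ is determined by the polynomial $s\mapsto\tau(s^d)$, and we multiply forms as polynomials.

\begin{definition}
A coherent sheaf $\Fc$ on a compact space $T$ is {\it nef}\/ if, for every morphism $\phi:F\to T$ from a compact irreducible space, every form $\So^d\phi^*\Fc\to\Oc_F$ is zero or surjective.
\end{definition}

\begin{lemma}\label{lem:nef}
\begin{enumerate}
\item A sheaf generated by global sections is nef.
\item If $T$ is algebraic, then $\Fc$ is nef if and only if every invertible quotient of its pull-back to a non-singular complete curve has degree $\ge0$.
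\item If $T$ is projective, $\Fc$ is an ample vector bundle and $\phi$ is not constant, then every form $\So^d\phi^*\Fc\to\Oc_F$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau:\So^d\phi^*\Fc\to\Oc_F$ be a form.

(1): The powers $s^d$ of global sections generate $\So^d\phi^*\Fc$, and each $\tau(s^d)$ is constant.

(2): By adjunction $\tau$ descends to the Stein factorization of $\phi$. So we may take $\phi$ finite, and then $F$ is algebraic. If $\tau$ is neither zero nor surjective, join a point of its zero locus to a point outside it by an irreducible curve, with normalization $C$. Let $\mathcal E$ be the pull-back of $\Fc$ to $C$ modulo torsion. Then $\So^d\mathcal E$ has a quotient of negative degree. This is impossible under the stated condition, which passes from a vector bundle to its symmetric powers \cite[Th.~6.2.12]{Laz}. Conversely, if a quotient $L$ has negative degree, a non-zero section of some $L^{-d}$ gives a non-zero form with a zero.

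(3): Again take $\phi$ finite. Then $F$ is covered by curves, and on each of them $\So^d\phi^*\Fc$ is ample \cite[Th.~6.1.15]{Laz}. Hence $\tau=0$.
\end{proof}

\section{Slopes}\label{sec:slopes}
\subsection{Discrete valuation rings}\label{dvr}
Let $B$ be a discrete valuation ring containing $k$, with fraction field $K$, valuation $v$, uniformizer $t$ and residue field $\kappa$. In this subsection $\h$ is a Lie algebroid of finite type over $B$ with $\h(t)\subset tB$. Thus $v(\delta(c))\ge v(c)$ for $\delta\in\h$, $c\in K$. The letter $N$ stands for an $\h$-module which is a finite-dimensional vector space over $K$. We adapt the Poincar\'e--Katz rank and its leading coefficients; compare \cite[\S11]{Katz}, \cite{GL}, \cite[\S3]{And1}.

A {\it lattice}\/ is a $B$-submodule of finite type that spans $N$. A {\it filtration}\/ is a decreasing family of lattices $(N_a)_{a\in\Qb}$ with $N_{a+1}=tN_a$, and with $N_a=N_{\lceil na\rceil/n}$ for some fixed $n\ge1$. Any two filtrations satisfy $N_{a+c}\subset N'_a\subset N_{a-c}$ for a constant $c$. The module $\gr N=\bigoplus_a N_a/N_{>a}$ is free over $\gr K=\kappa[t,t^{-1}]$. Lifting a homogeneous basis gives a basis $m_j$ of $N$, with weights $a_j$, such that
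\[
N_a=\Bigl\{\sum c_jm_j: v(c_j)+a_j\ge a\text{ for all }j\Bigr\}.
\]

The filtration has {\it level}\/ $r\in\Qb_{\ge0}$ if $\h N_a\subset N_{a-r}$ for all $a$. Writing $\gamma m_j=\sum\Gamma_{ij}m_i$ for $\gamma\in\h$, this means
\begin{equation}\label{eq:level}
v(\Gamma_{ij})\ge a_j-a_i-r.
\end{equation}
Suppose $r>0$. Then $\gamma$ induces a $\gr K$-linear operator $\bar\gamma$ of degree $-r$ on $\gr N$. Its matrix $\bar\Gamma$ consists of the classes of the $\Gamma_{ij}$ in the degrees \eqref{eq:level}. The operators $\bar\gamma$ commute, since a bracket lowers the filtration by at most $r<2r$.

\begin{lemma}\label{lem:slope}
There is a least number $r(N)\in\Qb_{\ge0}$ which is the level of a filtration of $N$. For a filtration of level $r>0$, all $\bar\delta$ are nilpotent if and only if $r>r(N)$.
\end{lemma}
\begin{proof}
a) Fix $\delta\in\h$ and $0\ne m\in N$. Let $\delta^lm=\sum_{i=1}^lc_i\delta^{l-i}m$ with $l$ minimal, and put
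\[
\rho=\rho(\delta,m)=\max\{0,-v(c_1),-v(c_2)/2,\dots,-v(c_l)/l\}.
\]
Filter $N'=\bigoplus_{i<l}K\delta^im$ by giving $\delta^im$ the weight $-i\rho$. Then $\delta N'_a\subset N'_{a-\rho}$. If $\rho>0$, the induced operator on $\gr N'$ has a companion matrix which is not nilpotent, with the class of $m$ as cyclic vector. So $\delta^nm$ has weight exactly $-n\rho$ for all $n$. In any filtration of $N$ its weight is then $-n\rho+O(1)$.

b) Let $r_0$ be the maximum of the $\rho(\delta_i,m_j)$, where $\delta_1,\dots,\delta_s$ generate $\h$ over $B$ and $m_j$ is a basis of $N$. By a), no filtration has level $<r_0$. For fixed $i$, summing over $j$ the filtrations in a) gives a filtration of $N$ which $\delta_i$ lowers by at most $r_0$. Compare these with one filtration $N^0$: there is $c$ such that $\delta_i^nN^0_a\subset N^0_{a-nr_0-c}$ for all $i,n,a$. Ordered monomials span $\Dc^n(\h)$, so
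\[
N^0_a\ \subset\ N_a:=\sum_{n\ge0}\Dc^n(\h)N^0_{a+nr_0}\ \subset\ N^0_{a-sc}.
\]
Since $t\Dc^n(\h)=\Dc^n(\h)t$, the $N_a$ form a filtration, and it has level $r_0$. Thus $r(N)=r_0$.

c) Take a filtration of level $r>0$. If $r>r_0$, comparison with the filtration in b) gives $\bar\delta^n=0$ for large $n$. Conversely, if $\bar\delta^n=0$, then $\delta^nN_a\subset N_{a-nr+\epsilon}$ for some $\epsilon>0$ and all $a$. Iterating and using a), we get $\rho(\delta,m)<r$ for every $m$.
\end{proof}

We call $r(N)$ the {\it slope}\/ of $N$. Take a filtration of level $r>0$, an integer $e\ge1$, and $f\in K$ with $v(f)=er$. The operators $f\delta_1\cdots\delta_e$, $\delta_i\in\h$, preserve each $N_a$. They induce commuting operators on the finite-dimensional $\kappa$-space $\bar N=\bigoplus_{0\le a<1}\gr_aN$. Their joint eigenvalues are linear mappings $\varphi:\So^e\h\to\bar\kappa$ to an algebraic closure of $\kappa$. Let $\Phi(N,f)$ be the set of non-zero ones, without multiplicities. It is finite and Galois stable, and it is non-empty when $r=r(N)$.

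Write $N_1\preceq N_2$ if $N_1$ is a successive extension of subquotients of modules $Q\otimes_BN_2$, where each $Q$ is an $\h$-module of finite type over $B$.

\begin{lemma}\label{lem:compare}
The set $\Phi(N,f)$ does not depend on the filtration. If $N_1\preceq N_2$, then $r(N_1)\le r(N_2)$, and $\Phi(N_1,f)\subset\Phi(N_2,f)$ whenever the latter is defined.
\end{lemma}
\begin{proof}
The joint eigenvalues are determined by the ideal of polynomials over $\kappa$ that become nilpotent on $\bar N$ when evaluated at our operators. Lift such a polynomial to an expression $P$ in the operators $f\delta_1\cdots\delta_e$, with coefficients in $B$. Then $P$ is nilpotent on $\bar N$ if and only if, for any two lattices $\Lambda,\Lambda'$, one has $P^n\Lambda\subset\Lambda'$ for $n\gg0$. This condition does not involve the filtration.

Let $0\to N'\to N\to N''\to0$ be exact. A filtration of level $r$ on $N$ induces such filtrations on $N'$ and $N''$, with an exact sequence of graded modules. Conversely, given filtrations of level $r$ on $N'$ and $N''$, choose a $K$-linear splitting. The off-diagonal parts of the generators of $\h$ are $K$-linear, so $N'_{a-c}\oplus N''_a$ has level $r$ for large $c$. Hence $r(N)=\max\{r(N'),r(N'')\}$ and $\Phi(N,f)=\Phi(N',f)\cup\Phi(N'',f)$.

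Finally, we may divide $Q$ by its torsion. If $N_a$ has level $r$, so has $Q\otimes N_a$. When $r>0$, the operator induced by $\delta$ on $Q/tQ\otimes_\kappa\gr N$ is $1\otimes\bar\delta$, so no new eigenvalues occur.
\end{proof}

Call $\theta\in\h$ an {\it Euler vector}\/ if
\[
\theta(B)\subset tB,\qquad \theta(t)\equiv t \bmod t^2,\qquad [\theta,\h]\subset t\h .
\]
The next lemma is classical for integrable connections. Its proof is a trace argument of the kind used by O.~Gabber \cite{Gab}.

\begin{lemma}\label{lem:euler}
If $\theta$ is an Euler vector and the filtration has level $r=r(N)>0$, then $\bar\theta$ is not nilpotent.
\end{lemma}
\begin{proof}
Let $\gamma\in\h$ and write $[\theta,\gamma]=t\gamma'$. The matrices in a weighted basis satisfy
\[
\theta(\Gamma)-\gamma(\Theta)+[\Theta,\Gamma]=t\Gamma'.
\]
Multiply by $\Gamma^{n-1}$ and take the trace, which kills the commutator term. By \eqref{eq:level} the other terms have valuation $\ge-nr$, and that of the right side is larger. Now $\h$ acts on $\gr K$ by derivations of degree $0$, and $\theta$ multiplies a homogeneous element by its degree. In degree $-nr$ we therefore get
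\[
-r\tr\bar\Gamma^n=\tr\bigl(\gamma(\bar\Theta)\bar\Gamma^{n-1}\bigr).
\]
Suppose that $\bar\Theta$ is nilpotent. Over $\kappa(t)$ we have $\bar\Theta=PJP^{-1}$ with $J$ an integer matrix, so $\gamma(\bar\Theta)=[\gamma(P)P^{-1},\bar\Theta]$. As $\bar\Theta$ commutes with $\bar\Gamma$, the right side vanishes for all $n\ge1$. Then every $\bar\gamma$ is nilpotent, contrary to Lemma~\ref{lem:slope}.
\end{proof}

\subsection{The slope divisor}\label{slopediv}
We use the following form of resolution of singularities: {\it every irreducible space $V$ has a resolution $\nu:\tilde V\to V$ to which all locally defined vector fields lift.} Indeed, vector fields lift to $V^\n$ by \cite{Sei}, and from there to the functorial resolution of \cite[Ths.~3.36, 3.45]{Kol}, because their local flows do; see \cite[\S4, Cor.~4.7]{GKK}. That resolution commutes with extension of the ground field, which reduces a general $k$ to the complex numbers. For a manifold we take $\tilde V=V$.

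\begin{definition}
Let $R$ be a $\Qb$-divisor, $E$ a prime divisor and $\Fc$ a coherent sheaf on a manifold. Then $\Fc$ {\it has an $R$-symbol along}\/ $E$ if, over each bounded open set, there are $d,m\ge1$, with $mR$ integral, and a form
\[
\So^d\Fc|_{E^\n}\to\Oc(mR)|_{E^\n}
\]
whose zero locus is nowhere dense.
\end{definition}
Taking powers, one may make $m$ as divisible as needed.

Let $M$ be a pure coherent $\g$-module with irreducible support $V$, smooth outside a subspace $Z\not\supset V$. Since $V$ is invariant, $\tilde\h=\nu^*\h$ is a Lie algebroid on $\tilde V$. Put $\tilde Z=\nu^{-1}(Z)$, and {\it assume that every prime divisor $E\subset\tilde Z$ is invariant}.

Let $z\in\tilde V$, $y=\nu(z)$, $A=\Oc_{\tilde V,z}$, and let $K$ be the fraction field of $A$. For a local model $G$ near $y$ put
\[
N=K\otimes_{\Oc_y}G_y .
\]
This is finite-dimensional, because $G$ agrees outside $Z$ with an $\Oc_V$-coherent submodule (Lemma~\ref{lem:basic}). If $\q\subset A$ is the prime of a branch of $E$ (of $E$ itself in the algebraic case), then \ref{dvr} applies with $B=A_\q$, and gives a slope $r(N)$.

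An {\it Euler section}\/ along $E$ is a section of $\tilde\h|_E$ whose local lifts are Euler vectors over all these rings $A_\q$.

\begin{thm}\label{thm:slope}
The number $r_E=r(N)$ depends only on $M$ and $E$. The effective $\Qb$-divisor $R=\sum_{E\subset\tilde Z}r_EE$ satisfies:
\begin{enumerate}
\item $\Sigma(M)=\nu(\supp R)$;
\item $\tilde\h$ has an $R$-symbol along each component of $R$;
\item $\Oc_{\tilde V}$ has an $R$-symbol along each component of $R$ that has an Euler section.
\end{enumerate}
\end{thm}
We call $R$ the {\it slope divisor}\/ of $M$.

\subsection{Proof of Theorem~\ref{thm:slope}}
a) {\it $r(N)$ and $\Phi(N,f)$ do not depend on the local model.} Let $M'_i$, $G_i$ ($i=1,2$) be the stalks at $y$ arising from two choices, and let $N_i=K\otimes G_i$. The $\h_y$-submodules $F_n=\Dc^n(\g_y)M'_2$ exhaust $M_y$, so one of them contains $M'_1$. The bracket makes $Q=\g_y/\h_y$ an $\h_y$-module, of finite type over $\Oc_y$. The action of $\g_y$ induces $\h_y$-linear surjections
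\[
Q\otimes_{\Oc_y}F_n/F_{n-1}\to F_{n+1}/F_n,\qquad F_{-1}=0.
\]
Hence $F_n/F_{n-1}$ is a quotient of $Q^{\otimes n}\otimes M'_2$, and so is a successive extension of quotients of $Q^{\otimes n}\otimes G_2$.

Localize at $\p=\ker(\Oc_y\to A)$, which is a minimal prime over $I_y$ and therefore invariant. All these modules then have finite length, and $(M'_1)_\p$ and $(G_1)_\p$ have the same simple $\h$-subquotients. By the Jordan--H\"older theorem each of these is a subquotient of some $Q^{\otimes n}\otimes(G_2)_\p$. Extending scalars from the residue field of $\p$ to $K$ gives $N_1\preceq N_2$. By symmetry $N_2\preceq N_1$, and Lemma~\ref{lem:compare} applies.

\smallskip
b) {\it Variation of the point.} In the algebraic case $B$ and $N$ do not depend on $z\in E$. In the analytic case, choose a weighted basis for a filtration of level $r=r(N)$. The basis vectors, and the matrices of generators of $\tilde\h$, are meromorphic near $z$, and the same vectors form a basis at nearby points. The orders of the matrix entries along the chosen branch of $E$ are constant, and their leading coefficients are meromorphic functions on it.

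By \eqref{eq:level} we thus get a filtration of level $r$ at each nearby point of $E^\n$. Its graded module, together with the operators $\bar\delta$ if $r>0$, arises by extension of the field $\kappa$. By Lemma~\ref{lem:slope} the slope is again $r$, and $\Phi(N,f)$ is compatible with this extension. Since $E^\n$ is connected, $r_E$ is well defined.

\smallskip
c) {\it A finiteness statement.} Write $G=\bigcup G^n$, where $G^n=\Dc^n(\h)G^0$ is $\Oc_V$-coherent. Let $H\subset N$ be the image of $A\otimes G_y$, and let $\q_1,\dots,\q_l$ be the primes of height $1$ in $A$ that contain the ideal of $\tilde Z$. For large $n$, the image $L$ of $A\otimes G^n_y$ satisfies $L_\q=H_\q$ at all other primes $\q$ of height $1$. Given $A_{\q_i}$-lattices $\Lambda_i\subset N$, put
\[
\Lambda=\bigcap_i\Lambda_i\ \cap\bigcap_{\q\ne\q_1,\dots,\q_l}H_\q .
\]
For a suitable $0\neq c\in A$ we have $c\Lambda\subset\bigcap_{\operatorname{ht}\q=1}L_\q=L^{\vee\vee}$. Hence $\Lambda$ is of finite type over $A$. An element of $\Lambda_i$ violates only finitely many of the conditions defining $\Lambda$, and these can be met by multiplying it with an element of $A\setminus\q_i$. Hence $\Lambda_{\q_i}=\Lambda_i$.

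\smallskip
d) {\it Proof of \textup{(1)}.} If $y\notin\Sigma(M)$, the $H_{\q_i}$ are $\h$-stable lattices, so all slopes at points above $y$ vanish.

Conversely, suppose that $\supp R$ misses $\nu^{-1}(y)$. At $z\in\nu^{-1}(y)$ each $H_{\q_i}$ is finitely generated over $\h$, so it lies in a term $\Lambda_i$ of a filtration of level $0$. By c), $H\subset\Lambda$ is of finite type over $A$. The coherent sheaves $\tilde G^n=\nu^*G^n/\text{torsion}$ satisfy $\tilde G^{n+1}=\tilde G^n+\tilde\h\tilde G^n$. They are thus stationary near $z$, and hence near the compact fibre $\nu^{-1}(y)$. Since $G^n$ is torsion free, it embeds in the coherent sheaf $\nu_*\tilde G^n$. So $G_y$ is of finite type, and $y\notin\Sigma(M)$.

\smallskip
e) {\it The eigenvalues are integral.} Work over a bounded open set, and choose $e$ such that $eR$ is integral there. Let $f\in A$ be an equation of $eR$, and let $\q_1$ belong to a component $E$ of $R$. For each $i$ choose a filtration $N^i$ over $A_{\q_i}$ whose level is the slope at $\q_i$. Fix $a$, and apply c) to $\Lambda_1=N^1_a$ and $\Lambda_i=N^i_0$, $i>1$.

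An operator $P=f\delta_1\cdots\delta_e$ with $\delta_j\in\tilde\h_z$ preserves each $\Lambda_i$ and each $H_\q$, so it preserves $\Lambda$. The image of $\Lambda$ in $N^1_a/N^1_{>a}$ is an $A/\q_1$-module of finite type. It spans this $\kappa$-space and is stable under the $\kappa$-linear operator induced by $P$. The eigenvalues of that operator are therefore integral over $A/\q_1$. Thus every $\varphi\in\Phi(N,f)$ takes integral values on $\So^e\tilde\h_z$.

\smallskip
f) {\it Proof of \textup{(2)} and \textup{(3)}.} Let $\sigma$ be the product of the $n\ge1$ elements of $\Phi(N,f)$. It is a non-zero form of degree $en$. By Galois invariance and e), it has values in the normalization of $A/\q_1$. Replacing $f$ by $uf$, where $u$ is a unit, multiplies $\sigma$ by $u^n$. By a) and b) the forms $f^{-n}\sigma$ patch to a form $\So^{en}\tilde\h\to\Oc(enR)$ on $E^\n$, and all its germs are non-zero. This proves (2).

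If $\theta$ is an Euler section, take instead the product of those values $f^{-1}\varphi(\theta^e)$, $\varphi\in\Phi(N,f)$, that are non-zero. There is at least one by Lemma~\ref{lem:euler}, and the same reasoning gives (3). \qed

\section{Prolonging over exceptional subspaces}\label{sec:prolong}
In this section $\pi:Y\to X$ is a proper morphism of spaces and $Z\subset Y$ is a subspace.

\subsection{Negativity}
\begin{definition}
Let $V\subset Y$ be irreducible, and let $V^\n\xrightarrow{p}W\to X$ be the Stein factorization. We call $Z$ {\it vertical on}\/ $V$ if $\pi(Z\cap V)\ne\pi(V)$. It is {\it very exceptional on}\/ $V$ if, in addition, its inverse image in $V^\n$ does not contain $p^{-1}(P)$ for any non-empty hypersurface $P$ of an open subset of $W$.
\end{definition}
One may use a resolution of $V$ in place of $V^\n$. If $\pi(Z\cap V)$ is empty or has codimension $\ge2$ in $\pi(V)$, then $Z$ is very exceptional on $V$. The converse holds when $Z=\pi^{-1}(S)$. Another example is a union of some, but not all, components of a fibre of $p$ when $V$ is normal and $W$ is a curve.

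\begin{lemma}\label{lem:neg}
\textup{($Y$ is a connected manifold)} Let $p:Y\to W$ be proper and surjective with connected fibres, where $W$ is normal. Let $R\ne0$ be an effective $\Qb$-divisor with $p(\supp R)\ne W$. Suppose that for each component $E$ of $R$, some coherent sheaf $\Fc$ which is nef on the fibres of $p|_E$ has an $R$-symbol along $E$. Then there are a connected open set $U\subset W$, a function $h\ne0$ on $U$ with non-empty zero set, and a rational $\lambda>0$, such that
\[
R=\lambda\dv(p^*h)\quad\text{on }p^{-1}(U).
\]
\end{lemma}
\begin{proof}
a) The images $p(E)$ form a locally finite family of irreducible subspaces. Let $T$ be one of maximal dimension, and choose a non-singular point of $T$ lying on no other. Shrink $W$ to a bounded connected neighbourhood of this point, so that the others are not met, $T$ is irreducible, and some function $h\ne0$ vanishes on $T$. Now every component of $R$ maps onto $T$, so there are finitely many. Let $\lambda$ be the least number for which
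\[
\Delta=\lambda\dv(p^*h)-R
\]
is effective. The union $D$ of the components of $R$ that do not occur in $\Delta$ is non-empty.

b) We claim that $p(E\cap\supp\Delta)\ne T$ for each component $E$ of $D$. Take an $R$-symbol along $E$ with $m\lambda$ an integer. Multiplication by $h^{m\lambda}$ maps $\Oc(mR)$ onto $\Oc(-m\Delta)\subset\Oc_Y$. So we get a form $\So^d\Fc\to\Oc_{E^\n}$ whose zero locus $C$ is nowhere dense and contains the inverse image of $\supp\Delta$.

By nefness, an irreducible component of a fibre of $E^\n\to T$ either lies in $C$ or misses $C$. The same then holds for connected components. Hence $C$ is the inverse image of a subspace $C'\ne T'$, where $E^\n\to T'\to T$ is the Stein factorization. As $T'$ is irreducible and finite over $T$, the image of $C'$ is not $T$. This proves the claim.

c) By b) there is $w\in T$ outside $p(D\cap\supp\Delta)$. Since $h(w)=0$, the fibre $p^{-1}(w)$ lies in $D\cup\supp\Delta$. It is connected, it meets $D$, and it misses $D\cap\supp\Delta$. Hence it misses $\supp\Delta$. By properness $\Delta=0$ over a neighbourhood $U$ of $w$.
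\end{proof}

\subsection{The prolongation theorem}
\begin{thm}\label{thm:main}
Let $\h\subset\g$ be Lie algebroids on $Y$, and let $M$ be a coherent $\g$-module which is smooth along $\h$ outside $Z$. Assume that each associated subspace $V$ of $M$ satisfies one of the following:
\begin{enumerate}
\item $Z$ is very exceptional on $V$, and $\h$ is nef on the fibres of $Z\cap V\to X$;
\item $Z$ is vertical on $V$, $\dim V>\dim\pi(V)$, the fibres of $Z\cap V\to X$ are projective, and $\h$ restricts to an ample vector bundle on them.
\end{enumerate}
Then $M$ is smooth along $\h$ at every point of $Y$.
\end{thm}

Taking $Z=\pi^{-1}(S)$ gives the statement in the introduction.

\begin{cor}\label{cor:S}
Let $M$ be smooth outside $\pi^{-1}(S)$, and let $\h$ be nef on the fibres over $S$. If $S\cap\pi(V)$ is empty or of codimension $\ge2$ in $\pi(V)$ for every associated subspace $V$ of $M$, then $M$ is smooth.
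\end{cor}

\begin{remark}
This contains \cite[Th.~5.2.1]{Kal}. Indeed, hypothesis (v) of the introduction implies nefness by Lemma~\ref{lem:nef}. By (ii), each associated subspace meeting $\pi^{-1}(S)$ is a component of $\supp M$, so (i) gives the condition on the codimension.

Nefness is strictly weaker than (v). For instance, let $E$ be the exceptional curve in the resolution of a cone over an elliptic curve, and let $\h$ consist of the vector fields tangent to $E$. Then $\h|_E$ is the non-split extension of $\Oc_E$ by itself, which is nef but not generated by its sections.
\end{remark}

\begin{cor}
\textup{($Y$ and $X$ are normal and irreducible)} Let $\pi_*\Oc_Y=\Oc_X$, let $\h$ be nef on the fibres of $\pi$, and let $M$ be a torsion free coherent $\g$-module. Suppose that $M$ is smooth at all points of one fibre, and at one point of every fibre outside a subspace of codimension $\ge2$ in $X$. Then $M$ is smooth.
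\end{cor}
\begin{proof}
The subspace $\Sigma(M)$ is very exceptional on $Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:basic} we may take $M$ pure with irreducible support $V$. Since $Z$ is vertical, $V\not\subset Z$. Let $\tilde V$, $\tilde\h$, $\tilde Z$ be as in \ref{slopediv}, and let $\tilde V\xrightarrow{p}W\to X$ be the Stein factorization.

\smallskip
a) {\it Let $R$ be an effective $\Qb$-divisor supported in $\tilde Z$. If $\tilde\h$ has an $R$-symbol along each component of $R$, then $R=0$.}

Suppose $R\neq0$. In both cases $\tilde\h$ is nef on the fibres of $\tilde Z\to W$. So Lemma~\ref{lem:neg} gives $R=\lambda\dv(p^*h)$ over some $U$. Then $\tilde Z$ contains the inverse image of the hypersurface $h=0$, which contradicts (1).

Assume (2). The zero set of $h$ on $V^\n$ is a non-empty hypersurface, so some component $E$ of $R$ over $U$ is generically finite onto its image in $V$. We have $\dim E>\dim W-1\ge\dim p(E)$. A general point of $E^\n$ therefore lies on an irreducible component $F$ of a fibre of $E^\n\to W$ such that $F\to V$ is not constant. For sufficiently divisible $m$ the sheaf $\Oc(mR)$ is trivial over $U$. So the symbol restricts to a non-zero form $\So^d\tilde\h|_F\to\Oc_F$, contrary to Lemma~\ref{lem:nef}(3).

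\smallskip
b) {\it Every prime divisor $E\subset\tilde Z$ is invariant.} If $t$ is a local equation of $E$, the mapping $\delta\mapsto\delta(t)/t$ defines a homomorphism
\[
\tilde\h\to\Oc(E)/\Oc=\Oc(E)|_E
\]
which does not depend on $t$. If it were non-zero, it would be an $E$-symbol along $E$. This is excluded by a) with $R=E$.

\smallskip
c) By b) the slope divisor $R$ of $M$ is defined. By Theorem~\ref{thm:slope}(2) and a) it is zero. Hence $\Sigma(M)=\emptyset$ by Theorem~\ref{thm:slope}(1). \qed

\subsection{Necessity of the hypotheses}
\begin{prop}\label{prop:sharp}
In both statements $\g=\h$ is commutative.
\begin{enumerate}
\item Let $Z$ be vertical but not very exceptional on an irreducible $V\subset Y$, and let $\h=\Oc_Y$. Over some open subset of $X$ there is a pure coherent $\h$-module with support $V$ which is smooth outside $Z$ but is not smooth.
\item Let $\Fc$ be a coherent sheaf on $Y$ which is not nef on an algebraic fibre $\pi^{-1}(x)$, and let $\h$ be its pull-back to $Y\times\Ab^2$. There is a pure coherent $\h$-module, with irreducible support mapping onto $\{x\}\times\Ab^2\subset X\times\Ab^2$, which is smooth outside the fibre over $(x,0)$ but is not smooth.
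\end{enumerate}
\end{prop}
\begin{proof}
(1): Let $P$ be an irreducible hypersurface in an open subset of $W$ such that $p^{-1}(P)$ lies over $Z$. After shrinking $X$ there is a function $h$ on $W$ whose zero set is non-empty and contained in $P$. In the algebraic case, use that the semi-local ring of $W$ over the generic point of the image of $P$ is a principal ideal domain. In the analytic case, split $W$ into neighbourhoods of the points of a finite fibre, and take an equation of $P$ on one of them and $1$ on the others.

Let $M$ be the direct image on $Y$ of $\Oc_{V^\n}[1/h]$, with the generator of $\h$ acting by $1/h$. This is a pure coherent $\h$-module. It fails to be of finite type over $\Oc_Y$ exactly on the image of the zero set of $p^*h$.

(2): By Lemma~\ref{lem:nef} there are a non-singular complete curve $\phi:C\to\pi^{-1}(x)$ and an invertible quotient $L$ of $\phi^*\Fc$ of negative degree; $\phi$ is necessarily finite. Let $q:T\to C$ be the total space of $L$, with zero section $C_0$, so that $q^*L=\Oc_T(C_0)$. For large $n$, choose two sections of $L^{-n}$ without common zeros. They define a proper surjection $s:T\to\Ab^2$ with $s^{-1}(0)=C_0$. The morphism $\psi=(\phi q,s):T\to Y\times\Ab^2$ is finite.

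Let $\h$ act on $M=\psi_*\Oc_T(*C_0)$ by multiplication, through the surjection $\psi^*\h\to\Oc_T(C_0)$. Then $\psi_*\Oc_T$ generates $M$, and $\Sigma(M)=\psi(C_0)$.
\end{proof}

If $\pi(V)\subset S$, the module $\Oc_V[\xi]$ over $\h=\Oc_Y\xi$ is a counter-example as well. So the codimension condition in Corollary~\ref{cor:S} cannot be weakened for any $V$. The theorem can also fail for a tangent sheaf which is not nef. On the blow-up $Y$ of the plane at a point, with exceptional curve $E$, the module $\Oc_Y(*E)$ is smooth along $T_Y$ only outside $E$.

\subsection{Subspaces that are not vertical}
For projective morphisms of varieties, the argument by global sections in \cite{Kal} can be combined with Fujita's vanishing theorem, in the following form due to D.~Keeler \cite[Th.~1.5]{Kee}. {\it Let $P$ be projective over a noetherian ring, $\mathcal H$ ample and $\mathcal G$ coherent. There is $m_0$ such that $H^i(P,\mathcal G\otimes\mathcal H^m\otimes\mathcal N)=0$ for all $i>0$, all $m\ge m_0$ and all nef invertible $\mathcal N$.}

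\begin{thm}\label{thm:horizontal}
\textup{($\pi$ is a projective morphism of varieties)} Let $\h$ be nef on all fibres of $\pi$, let $M$ be smooth outside $Z$, and let $j:Y\setminus Z\to Y$ be the inclusion. Suppose, for each associated subspace $V$ of $M$, that $V\not\subset Z$ and that $\pi_*j_*j^*L$ is coherent for every torsion free coherent $\Oc_V$-module $L$. Then $M$ is smooth.
\end{thm}
For example, let $X$ be a point, $V$ a manifold and $D=Z\cap V$ a divisor. The condition then says that $h^0(V,L(nD))$ is bounded in $n$ for each $L$, that is, $D$ has numerical dimension $0$.

\begin{proof}
We may take $X$ affine and $M$ pure with support $V$. As $Y$ is noetherian, a local model $G=\bigcup G^n$, $G^n=\Dc^n(\h)G^0$, exists on all of $Y$. The graded $\So\h$-module $\gr G$ is finitely generated. It defines a coherent sheaf $\mathcal G$ on $q:P=\operatorname{Proj}\So\h\to Y$, and $Rq_*\mathcal G(n)=\gr_nG$ for $n\gg0$. By Lemma~\ref{lem:nef} the sheaf $\Oc_P(1)$ is nef.

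Choose a very ample $\mathcal A$ on $Y$ such that $\mathcal H=\Oc_P(1)\otimes q^*\mathcal A$ is ample. Keeler's theorem with $\mathcal N=\Oc_P(n-m)$ gives, for each $m\ge m_0$,
\[
H^i(Y,\gr_nG\otimes\mathcal A^m)=0\qquad(i>0,\ n\gg0).
\]
So all but finitely many $\gr_nG$ are $(m_0+\dim Y)$-regular in the sense of Castelnuovo and Mumford. Hence there is one $m$ such that all $\gr_nG$, and therefore all $G^n$, are $m$-regular. It follows that $G\otimes\mathcal A^m$ is generated by its global sections \cite[Ex.~1.8.24]{Laz}.

Fix $n$ with $G=G^n$ outside $Z$. Since $G$ is torsion free, these sections form a submodule of $\Gamma(Y\setminus Z,G^n\otimes\mathcal A^m)$, which is of finite type over $\Oc_X(X)$. Thus $G$ is $\Oc_Y$-coherent, and $M$ is smooth by Lemma~\ref{lem:model}.
\end{proof}

\section{Regular singularities}\label{sec:regular}
{\it In this section $Y$ is a connected manifold, $\pi:Y\to X$ is proper, and $D\subset Y$ is a reduced divisor with invariant components. The coherent $\g$-module $M\neq0$ is torsion free and smooth outside $D$, with slope divisor $R$. Finally, $Z\subset D$ is a divisor which is very exceptional on $Y$.}

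\subsection{A maximum principle}
\begin{thm}\label{thm:max}
Assume, for each component $E$ of $Z$, that $E$ has an Euler section or that $\h$ is nef on the fibres of $\pi|_E$. Let $g$ be a function on $X$ with $\pi^*g\ne0$, and let $c\in\Qb_{\ge0}$. If the inequality
\[
R\le c\dv(\pi^*g)
\]
holds outside $Z$, then it holds on $Y$. In particular, $M$ is smooth if it is smooth outside $Z$.
\end{thm}
\begin{proof}
Write $R-c\dv(\pi^*g)=R^+-R^-$, where $R^\pm$ are effective without common components. A component $E$ of $R^+$ lies in $Z$ and occurs in $R$. By Theorem~\ref{thm:slope}, one of the sheaves $\Oc_Y$ and $\h$ is nef on the fibres of $\pi|_E$ and has an $R$-symbol along $E$. For sufficiently divisible $m$, multiplication by $g^{mc}$ gives a homomorphism $\Oc(mR)\to\Oc(mR^+)$ which is bijective at general points of $E$. So the same sheaf has an $R^+$-symbol along $E$.

Since $Z$ is very exceptional, Lemma~\ref{lem:neg}, applied to the Stein factorization of $\pi$, forces $R^+=0$. The last assertion is the case $c=0$, $g=1$.
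\end{proof}

\subsection{Transitive Lie algebroids}
\begin{cor}
Let $\alpha:\g\to T_Y$ be surjective, let $D$ have simple normal crossings, and let $\h=\alpha^{-1}(T_Y(-\log D))$. Then the conclusions of Theorem~\ref{thm:max} hold without any positivity assumption on $\h$.
\end{cor}
\begin{proof}
We construct an Euler section along a component $E$ of $D$. Choose local coordinates adapted to $D$, with $E=\{t=0\}$. Lift $\partial_t$ to $\partial\in\g$ and put $\theta=t\partial\in\h$. Note that an element of $t\g$ whose image under $\alpha$ lies in $tT_Y(-\log D)$ belongs to $t\h$.

Modulo $tT_Y(-\log D)$, the field $t\partial_t$ is independent of the coordinates. So the classes of the $\theta$ in $\h/t\h$ patch. For $\gamma\in\h$ we have $[\theta,\gamma]=t[\partial,\gamma]-\gamma(t)\partial\in t\g$ and $[t\partial_t,\alpha(\gamma)]\in tT_Y(-\log D)$. Hence $[\theta,\gamma]\in t\h$, and $\theta$ is an Euler vector.
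\end{proof}

For $\g=T_Y$ and birational $\pi$ this corollary is not new; it belongs to the results of Deligne, Andr\'e and Kedlaya recalled in the introduction. The proof given here uses no formal decomposition of the connection.

\end{document}
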